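\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newenvironment{demo}[1]{\par\smallskip\noindent{\bf #1.}}{\qed\par\smallskip}
\let\on=\operatorname
\def\R{\mathbb R}
\def\Sp{\mathbb S}
\def\al{\alpha}
\def\be{\beta}
\def\ph{\varphi}
\def\ep{\varepsilon}
\def\La{\Lambda}
\def\Om{\Omega}
\def\tr{\on{tr}}
\def\Imm{\on{Imm}}
\def\Conv{\on{Conv}}
\newcommand{\scp}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A metric on convex surfaces]
{A Metric on the Space of Convex Surfaces with Explicit Minimizing Geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 58B20, 58D15; Secondary 35J96, 49Q22, 52A20}
\keywords{Shape space, elastic metric, Stiefel manifold, Minkowski problem,
reflector equation}

\begin{abstract}
The metric of Younes, Michor, Shah and Mumford on plane curves has an analogue
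for closed hypersurfaces of any dimension, which measures the turning of the
normal and the stretching of the area element. We solve its geodesic boundary
value problem on the space of unparametrized convex shapes. Modulo translation
and scaling, any two smooth ovaloids are joined by exactly one geodesic. This
geodesic consists of smooth ovaloids and has less energy than any other path of
immersions. It is given by a closed formula in one potential: a reflection in a
mirror, followed by a Lorentz transformation. We also obtain an exact formula
for the geodesic distance, and identify the metric completion, which is compact
and contains all convex bodies.
\end{abstract}

\maketitle

\section*{Introduction}

A Riemannian metric on a space of shapes is used mainly through its boundary
value problem: given two shapes, one wants a shortest path between them and the
matching of their points that it induces. Younes, Michor, Shah and Mumford
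\cite{YMSM}, building on \cite{You}, found a first order metric for which
parametrized closed plane curves form an open part of a Stiefel manifold, so
that geodesics can be written down. They also described what remains difficult.
A geodesic may leave the space of immersions, the best matching need not be a
diffeomorphism, and their algorithm gives only a lower and an upper bound for
the distance between closed shapes.

Later work has gone in two directions. Metrics of higher order are complete and
have minimizing geodesics, for curves \cite{Bru15} and, with curvature weights,
for surfaces \cite{BMW}, but no formula for these geodesics is known. The square
root transforms for curves \cite{SKJJ} and surfaces \cite{JKKS} give computable
chordal distances, for which the matching problem is studied in
\cite{TY,Bru16}. These chordal distances are distances of unbalanced optimal
transport between area measures, for surfaces \cite{BHK} and for convex curves
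\cite{CI}. A chord, however, is in general not a path of closed shapes. Charon
and Pierron \cite{CP} therefore proposed to compare convex sets by transport
with the closedness constraint imposed at all times. This problem motivated the
theory of Bauer, Charon, Needham and Nishino \cite{BCNN}, which gives measure
valued minimizers on Euclidean domains and parallelizable manifolds.

Here we extend the metric of \cite{YMSM} to hypersurfaces in $\R^n$ and show that
all three difficulties disappear when the two end shapes are convex. In every
dimension, however far apart the shapes are, the geodesic between them exists,
is unique, is smooth and stays convex (Theorem \ref{main}). Its form is explicit
(Theorem \ref{explicit}), and its length is given by an exact formula (Theorem
\ref{distance}). This solves the constrained transport problem for area measures
at one value of its length parameter. We know of no earlier elastic metric on
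closed surfaces with explicit geodesics or with smooth minimizers in the large.
The result appears to be new for plane curves as well.

The reason is that the closedness constraint can be integrated exactly. Its
Lagrange multiplier changes the unconstrained motion only by a Lorentz
transformation, and what remains is the equation of a reflector antenna. Several
ingredients have precursors. Spinors turn the closing of polygons and polyhedra
into an orthonormality condition in \cite{HK,Liv}, geodesics of Stiefel manifolds
are computed in \cite{EAS}, and moment constraints are removed by a group action
in \cite{CG}. Our a priori estimates follow the method developed for reflectors
in \cite{Wang,GW}; see also \cite{Loe}. Regularity of unbalanced transport on the
sphere, without the constraint, is proved in \cite{GGV}.

The result has two limitations. We do not solve the boundary value problem for
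non-convex end shapes, where for $n\ge3$ the metric is degenerate \cite{KM}.
Also, as in \cite{YMSM}, geodesics cannot be continued indefinitely.

Section 1 defines the metric and states the main theorem. Sections 2 and 3
integrate the geodesic equation, and Section 4 solves the boundary value problem.
Section 5 treats the distance, general convex bodies, and a related metric on
arbitrary simple plane curves. The estimates are proved in the Appendix.

\section{Spaces of Surfaces}

Let $n\ge2$ and let $\Sp$ be the unit sphere of $\R^n$, with its measure $dx$. A
function $u$ on $\Sp$ is always extended to $\R^n\setminus\{0\}$ so as to be
{\it homogeneous of degree one}, and $\nabla u$ is the Euclidean gradient of the
extension. Thus $\scp{\nabla u(x)}{x}=u(x)$. A dot denotes the time derivative.

\subsection{The metric}
Let $\Imm$ be the space of smooth immersions $f:\Sp\to\R^n$ of area $1$, modulo
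translations. If $\nu$ is the oriented unit normal of $f$ and $dA$ its area
element, we define $N:\Sp\to\R^n\setminus\{0\}$ by $N\,dx=\nu\,dA$. The
normalization and Stokes' theorem give
\begin{equation}\label{closed}
\int|N|\,dx=1,\qquad \int N\,dx=0 .
\end{equation}
If $\delta$ denotes the variation in the direction $h$, the metric is
\begin{equation}\label{metric}
G_f(h,h)=\int\frac{|\delta N|^2}{|N|}\,dx
=\int\Big(|\delta\nu|^2+\Big(\frac{\delta\,dA}{dA}\Big)^2\Big)\,dA .
\end{equation}
It is invariant under rotations and reparametrizations. For $n=2$ it equals
$\int|D_sh|^2ds$, the metric of \cite{YMSM} on curves of length $1$. For $n=3$ it
is one of the elastic metrics of \cite{JKKS}; the square root normal field
corresponds to a factor $\frac14$ in front of the second term. The energy of a
path is $E(f)=\int_0^1G_f(\dot f,\dot f)\,dt$.

\subsection{Convex shapes}\label{mink}
An {\it ovaloid} is the boundary of a convex body, assumed smooth with positive
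Gauss curvature. Let $\Conv\subset\Imm$ be the open set of parametrizations of
ovaloids for which $\nu$ points outward. Our shape space is
$$B=\Conv/\on{Diff}^+(\Sp).$$
The {\it area measure} $\mu$ of an immersion is defined by
$\int u\,d\mu=\int u(N)\,dx$. It does not depend on the parametrization.

We use the solution of the Minkowski problem \cite{CY,Sch} in the following form.
{\it The area measure is a bijection from $B$ onto the set of probability measures
$\rho\,dx$ with $\rho$ smooth and positive and $\int x\rho\,dx=0$. Smooth
families of densities come from smooth families of ovaloids.} (The last assertion
is the implicit function theorem for the linearized problem, which is elliptic and
self-adjoint with only translations in its kernel.) Consequently $f\mapsto N$
identifies $\Conv$ with the set of smooth, nowhere vanishing $N$ which satisfy
\eqref{closed} and for which $N/|N|$ is an orientation preserving diffeomorphism
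of $\Sp$. We shall describe paths in $\Conv$ by giving $N$. The {\it Gauss
parametrization} of an ovaloid is the one with $N(x)=\rho(x)x$.

For $K_0,K_1\in B$ we let $d(K_0,K_1)^2$ be the infimum of $E$ over all smooth
paths in $\Imm$ whose ends lie in $\Conv$ and parametrize $K_0$ and $K_1$. The
intermediate surfaces need not be convex.

\subsection{The geodesic equation}
Along a path we put $p=\dot N/(2|N|)$, so that $G=4\int|p|^2dA$. The
Euler--Lagrange equation of $E$ under the constraints \eqref{closed} is
\begin{equation}\label{geod}
\dot N=2|N|\,p,\qquad \dot p+|p|^2\nu=-s\,\nu-\sigma ,
\end{equation}
with multipliers $s(t)\in\R$ and $\sigma(t)\in\R^n$. A vector field $X$ on $\Sp$
acts by $\delta N=dN(X)+(\on{div}X)N$. After an integration by parts, a path is
therefore perpendicular to the reparametrizations if and only if
\begin{equation}\label{hor}
\scp{dp}{N}=0 .
\end{equation}
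The one-form $\scp{dp}{N}$ is conserved by \eqref{geod}, since its time derivative
is $-|N|\,d|p|^2+2|N|\scp{dp}{p}=0$. By a {\it geodesic} we mean a smooth path in
$\Conv$, defined on $[0,1]$, which satisfies \eqref{geod} and \eqref{hor}.

Since $\nu_t$ is a diffeomorphism, we can define the {\it potential} $\ph_t$ of a
geodesic by $\ph_t(N_t)=\scp{p_t}{N_t}$. Then \eqref{hor} says that
$p_t=\nabla\ph_t(N_t)$. Differentiating \eqref{closed}, we see that $\ph=\ph_t$ and
the area measure $\mu=\mu_t$ satisfy
\begin{equation}\label{normal}
\int\ph\,d\mu=0,\qquad\int\nabla\ph\,d\mu=0 .
\end{equation}
We call such a function {\it normalized} with respect to $\mu$. Let $\mathcal A$
be the $(n+1)$-dimensional space of functions $a|x|+\scp vx$. Every $C^1$ function
becomes normalized after adding a unique element of $\mathcal A$.

\begin{thm}\label{main}
Let $n\ge2$ and $K_0,K_1\in B$.
\begin{enumerate}
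\item There is a geodesic from $K_0$ to $K_1$. It is unique up to a
reparametrization independent of time.
\item Every other path in $\Imm$ from $K_0$ to $K_1$ has strictly larger energy.
The length of the geodesic is $d(K_0,K_1)<\pi$.
\item Started from the Gauss parametrization of $K_0$, the geodesic is given by
formula \eqref{formula} below, and it depends smoothly on $K_0$ and $K_1$.
\end{enumerate}
\end{thm}

In particular the optimal matching of $K_0$ with $K_1$ is a uniquely determined
diffeomorphism, and $B$ has no cut locus.

\section{The Basic Mapping for Parametrized Surfaces}

\subsection{Paravectors}
Choose real symmetric $r\times r$ matrices $\gamma_1,\dots,\gamma_n$ with
$\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}$. They exist for $r=2^n$, for
example. We write $\hat v=\sum v_i\gamma_i$, and we normalize the trace by
$\tr 1=1$. Then $\tr\hat v=0$ and
\begin{equation}\label{cliff}
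\hat v^2=|v|^2,\qquad \hat v\hat w\hat v=2\scp vw\,\hat v-|v|^2\hat w .
\end{equation}
A {\it paravector} is a matrix $P=a+\hat v$ with $a\in\R$. Its eigenvalues are
$a\pm|v|$, and it defines the function $P[x]=a|x|+\scp vx$ in $\mathcal A$. If $P$
and $P'$ are paravectors, so are $PP'+P'P$, $PP'P$, $e^P$ and, when it exists,
$P^{-1}$. A {\it bivector} is a linear combination of the skew matrices
$\gamma_i\gamma_j$, $i<j$.

Let $\mathcal L$ be the closed group of invertible matrices $D$ for which
$P\mapsto DPD^T$ preserves the paravectors. It contains the invertible
paravectors. Hence its Lie algebra contains the paravectors and their commutators,
which span the bivectors. It is stable under transposition, because
$D^T=D^{-1}(DD^T)$. The matrices $|y|+\hat y$, $y\neq0$, are exactly the nonzero
singular positive semidefinite paravectors. So $\mathcal L$ acts on
$\R^n\setminus\{0\}$ by diffeomorphisms $y\mapsto D\cdot y$, homogeneous of degree
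one, where
$$|D\cdot y|+\widehat{D\cdot y}=D\,(|y|+\hat y)\,D^T .$$
Up to a dilation this is a Lorentz transformation of the light cone. The group acts
on measures on $\Sp$ by $\int u\,d(D_*\mu)=\int u(D\cdot x)\,d\mu(x)$.

\subsection{The basic mapping}
We say that a function $Z:\Sp\to\R^{r\times r}$ {\it lies over} $N$ if
$$ZZ^T=|N|+\hat N .$$
The conditions \eqref{closed} then become $\int ZZ^Tdx=1$. They say that the rows
of $Z$ are orthonormal in $L^2(\Sp,\R^r)$, so that $Z$ is a point of a Stiefel
manifold. For $n=r=2$ one may take for $Z$ a column $(e,f)^T$ followed by a zero
column. With the usual $\gamma_i$ this gives $N=\frac12(e+if)^2$, as in
\cite{YMSM}.

If $Z$ lies over $N$, its columns lie in the range of $1+\hat\nu$, so
$\hat\nu Z=Z$. Hence for every paravector
\begin{equation}\label{absorb}
(a+\hat v)Z=(a\hat\nu+\hat v)Z .
\end{equation}
A path $N_t$ is {\it lifted} by choosing $Z_0$ over $N_0$ and solving
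$\dot Z=\hat pZ$. Both $ZZ^T$ and $|N|+\hat N$ solve the linear equation
$\dot Y=\hat pY+Y\hat p$, so $Z_t$ lies over $N_t$. Moreover
$$\int\tr(\dot Z\dot Z^T)\,dx=\int|p|^2dA=\tfrac14G .$$

\begin{thm}\label{stiefel}
A path $N$ with \eqref{closed} satisfies \eqref{geod} if and only if its lift
satisfies
\begin{equation}\label{linear}
\ddot Z=-\La(t)Z,\qquad \La=s+\hat\sigma .
\end{equation}
In that case $\La(t)=e^{-t\Om}\La_0\,e^{t\Om}$, where
$$\Om=\int\dot Z_0Z_0^T\,dx,\qquad \La_0=\int\dot Z_0\dot Z_0^T\,dx .$$
In particular $s$ is constant and $E=4s$.
\end{thm}

\begin{demo}{Proof}
By \eqref{cliff} and \eqref{absorb} we have $\ddot Z+\La Z=\hat wZ$ with
$w=\dot p+|p|^2\nu+s\nu+\sigma$. Since $\hat w$ is invertible unless $w=0$, this
proves the equivalence.

The moments $X_0=\int ZZ^T$, $X_1=\int\dot ZZ^T$ and $X_2=\int\dot Z\dot Z^T$ of any
solution of \eqref{linear} satisfy
\begin{equation}\label{moments}
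\dot X_0=X_1+X_1^T,\qquad \dot X_1=X_2-\La X_0,\qquad \dot X_2=-\La X_1^T-X_1\La .
\end{equation}
Here $X_0=1$, so $X_1$ is skew. Then $\dot X_1=X_2-\La$ is both skew and symmetric,
and vanishes. Thus $X_1=\Om$, $X_2=\La$, and $\dot\La=\La\Om-\Om\La$. Finally
$s=\tr\La=\tr X_2=G/4$.
\end{demo}

Thus the lift is a geodesic of the Stiefel manifold. Let $C(t)$ and $D(t)$ be the
matrix solutions of \eqref{linear} with $C(0)=\dot D(0)=1$ and $\dot C(0)=D(0)=0$.
The equation for $(e^{t\Om}Z,e^{t\Om}\dot Z)$ has constant coefficients, so, as in
\cite{EAS},
\begin{equation}\label{CD}
\big(C(t),\,D(t)\big)=\big(e^{-t\Om},\,0\big)\,
\exp\left(t\begin{pmatrix}\Om&1\\-\La_0&\Om\end{pmatrix}\right).
\end{equation}
The next proposition is the reason why the constraint does no harm.

\begin{prop}\label{lorentz}
Let $\Om$ be a bivector and $\La_0$ a paravector with $\La_0<\pi^2$. For
$0<t\le1$ the matrix $D(t)$ belongs to $\mathcal L$, the matrices
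$$Q=D^{-1}C,\qquad Q^*=\dot DD^{-1}$$
are paravectors, and $\dot Q=-(D^TD)^{-1}$.
\end{prop}

\begin{demo}{Proof}
The matrix $e^{-t\Om}$ is orthogonal and lies in $\mathcal L$, so $\La(t)$ is a
paravector and $\La(t)<\pi^2$. If $D(t)\xi=0$, then $z=D\xi$ vanishes at $0$ and $t$
and satisfies $\int_0^t|\dot z|^2=\int_0^t\scp{\La z}{z}$. Wirtinger's inequality
forces $z=0$. So $D(t)$ is invertible.

Near $t=0$ the matrix $R=D\dot D^{-1}$ solves $\dot R=1+R\La R$ with $R(0)=0$. This
is a differential equation in the space of paravectors. Hence $Q^*=R^{-1}$ is a
paravector for small $t>0$. It remains one up to $t=1$, since it solves
$\dot Q^*=-\La-(Q^*)^2$. From $\dot D=Q^*D$ we now get
$\ep D(t)D(\ep)^{-1}\in\mathcal L$, and letting $\ep\to0$ gives $D(t)\in\mathcal L$.

The Wronskian $D^T\dot C-\dot D^TC$ is constant, equal to $-1$. As $Q^*$ is
symmetric,
$$\dot Q=D^{-1}(\dot C-D^{-T}\dot D^TC)=-D^{-1}D^{-T},$$
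which is a paravector. Since $Q(\ep)=\ep^{-1}+O(\ep)$, the matrix
$Q(t)=\lim_{\ep\to0}(\ep^{-1}+\int_\ep^t\dot Q)$ is a paravector too.
\end{demo}

\section{The Basic Mapping for Shapes}

\subsection{Mirrors}
For a positive $C^2$ function $\al$ on $\Sp$ we put
$$\eta=\frac{|\nabla\al|^2}{2\al},\qquad
T_\al(x)=\frac{\nabla\al(x)}{\eta(x)}-x,\qquad
W_\al=\nabla^2\al-\eta\on{Id}\quad\text{on }T_x\Sp .$$
If $R$ is the reflection in the hyperplane perpendicular to $\nabla\al(x)$, then
$T_\al(x)=-Rx$. So $T_\al$ maps $\Sp$ to itself: a ray from the origin in the
direction $x$ is reflected by the hypersurface $\{\al=1\}$ into the direction
$-T_\al(x)$. We call $\al$ a {\it mirror} if $W_\al$ is positive definite
everywhere.

\begin{prop}\label{mirror}
\begin{enumerate}
\item The sum of two mirrors is a mirror. If $P$ is a positive definite paravector,
then $P[\,\cdot\,]$ is a mirror.
\item If $\al$ is a mirror, then $T_\al$ is an orientation preserving diffeomorphism
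with Jacobian $\det(W_\al/\eta)$.
\item If $\al$ is a mirror and $\al^*(y)=\max_{x\in\Sp}\frac{1+\scp xy}{2\al(x)}$
for $y\in\Sp$, then $\al^*\circ T_\al=\al/|\nabla\al|^2$.
\end{enumerate}
\end{prop}

\begin{demo}{Proof}
(1) The function $(v,a)\mapsto|v|^2/a$ is subadditive for $a>0$, so
$W_{\al+\be}\ge W_\al+W_\be$. For $\al=a|x|+\scp vx$ one finds
$W_\al=\frac{a^2-|v|^2}{2\al}\on{Id}$.

(2) For a tangent vector $v$ we have $d\eta(v)=\scp{\nabla\al}{W_\al v}/\al$, and
hence $dT_\al(v)=RW_\al v/\eta$. Together with $T_\al(x)=-Rx$ and $\det R=-1$ this
gives the Jacobian. So $T_\al$ is a covering. It has degree one because
$T_\al(x)\neq-x$ for all $x$.

(3) Let the maximum defining $\al^*(y)$ be attained at $x$. Differentiating
$(|x|+\scp xy)/\al(x)$ shows that $x+y$ is a positive multiple of $\nabla\al(x)$.
Since $|y|=1$, this means $y=T_\al(x)$. By (2) the point $x$ is therefore
$T_\al^{-1}(y)$, and the value of the maximum is $1/(2\eta(x))$.
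\end{demo}

\subsection{Initial data}
Fix $K_0\in B$ with area measure $\mu_0=\rho_0\,dx$. To a normalized function $\ph$
we associate
\begin{equation}\label{data}
\Om=\int\widehat{\nabla\ph}\;\hat x\,d\mu_0,\qquad
\La_0=\int\widehat{\nabla\ph}\,(1+\hat x)\,\widehat{\nabla\ph}\,d\mu_0,\qquad
s=\int|\nabla\ph|^2d\mu_0 .
\end{equation}
By \eqref{normal} and \eqref{cliff}, $\Om$ is a bivector and $\La_0$ is a paravector.
They satisfy
\begin{equation}\label{bounds}
\|\Om\|\le\sqrt s,\qquad \tr\La_0=s,\qquad 0\le\La_0\le2s .
\end{equation}
If $2s<\pi^2$, we define $C$ and $D$ by \eqref{CD} and, using Proposition
\ref{lorentz},
$$\al_t=\ph+Q(t)[\,\cdot\,],\qquad 0<t\le1 .$$
Let $\mathcal U$ be the set of smooth normalized $\ph$ for which $2s<\pi^2$ and
$\al_1$ is a mirror. Both conditions are open in $C^2$. The set contains $\ph=0$,
for which $D(t)=t$ and $\al_1=1$ on $\Sp$.

\begin{thm}\label{explicit}
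For every $\ph\in\mathcal U$ the formula
\begin{equation}\label{formula}
N_t(x)=\rho_0(x)\,|\nabla\al_t(x)|^2\;D(t)\cdot T_{\al_t}(x),\qquad 0<t\le1,
\end{equation}
defines a geodesic. It starts at the Gauss parametrization of $K_0$ with potential
$\ph_0=\ph$.
\end{thm}

\begin{demo}{Proof}
The function $Z_0=\sqrt{\rho_0/2}\,(1+\hat x)$ lies over $\rho_0x$. Let $Z$ solve
\eqref{linear} with $\La=e^{-t\Om}\La_0e^{t\Om}$ and
$\dot Z_0=\widehat{\nabla\ph}\,Z_0$. Its moments start at $(1,\Om,\La_0)$, and
$(1,\Om,\La(t))$ solves the linear system \eqref{moments}. Hence
$\int ZZ^Tdx=1$ at all times.

For $t>0$, \eqref{absorb} gives
\begin{equation}\label{factor}
Z_t=D\,(Q+\widehat{\nabla\ph})\,Z_0=D\,\widehat{\nabla\al_t}\,Z_0 .
\end{equation}
For $t<1$ the paravector $Q(t)-Q(1)=\int_t^1(D^TD)^{-1}$ is positive definite. By
Proposition \ref{mirror}, {\it every $\al_t$ is therefore a mirror}. From
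\eqref{cliff} we get
$$\widehat{\nabla\al}\,(1+\hat x)\,\widehat{\nabla\al}
=|\nabla\al|^2\,(1+\widehat{T_\al}),$$
so $Z_t$ lies over the function $N_t$ in \eqref{formula}. Thus $N$ is smooth on
$[0,1]\times\Sp$ and satisfies \eqref{closed}. Each $N_t/|N_t|$ is a diffeomorphism,
which preserves orientation by continuity in $t$. So $N$ is a path in $\Conv$.

Differentiating \eqref{factor}, we find
$$\dot Z=Q^*Z-D^{-T}Z_0
=\big(Q^*-D^{-T}\,(\widehat{\nabla\al_t})^{-1}D^{-1}\big)Z .$$
The matrix in brackets is a paravector. By \eqref{absorb}, $\dot Z=\hat pZ$ for
some vector $p$, and differentiating $ZZ^T$ shows that $\dot N=2|N|p$. So $Z$ is a
lift of $N$, and \eqref{geod} follows from Theorem \ref{stiefel}. Finally
$p_0=\nabla\ph$, so \eqref{hor} holds at $t=0$ and hence at all times.
\end{demo}

\section{Construction of Geodesics}

We first show, by the classical Hamilton--Jacobi argument, that a geodesic
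minimizes for as long as it exists. This will also supply the bounds needed to
construct one.

\begin{prop}\label{calib}
Let $f$ be a geodesic with potentials $\ph_t$. For every smooth path $\tilde f$ in
$\Imm$,
\begin{equation}\label{identity}
\tfrac14\big(E(\tilde f)-E(f)\big)=\int\ph_1\,d\tilde\mu_1-\int\ph_0\,d\tilde\mu_0
+\int_0^1\!\!\int|\tilde p-\nabla\ph_t(\tilde N)|^2\,d\tilde A\,dt .
\end{equation}
If $\tilde f$ joins the same shapes as $f$, then $E(\tilde f)\ge E(f)$. Equality
holds only if the two paths differ by a fixed reparametrization.
\end{prop}

\begin{demo}{Proof}
Differentiating $\ph_t(N)=\scp pN$ in time gives
$\dot\ph_t(N)=\scp{\dot p}{N}$. As $\nu_t$ is onto, \eqref{geod} yields
$$\dot\ph_t(y)=-|y|\,|\nabla\ph_t(y)|^2-s|y|-\scp{\sigma(t)}{y}
\qquad\text{for all }y\neq0 .$$
The path $\tilde N$ satisfies \eqref{closed}, so the term with $\sigma$ integrates
to zero along it, and
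$$\frac d{dt}\int\ph_t(\tilde N)\,dx
=\int\big(|\tilde p|^2-|\tilde p-\nabla\ph_t(\tilde N)|^2\big)\,d\tilde A-s .$$
Integrating and using $E(f)=4s$, we obtain \eqref{identity}.

If the end shapes agree, the first two integrals in \eqref{identity} vanish by
\eqref{normal}. This proves the inequality. In the case of equality we
reparametrize so that $\tilde f_0=f_0$. For each $x$, both $\tilde N_t(x)$ and
$N_t(x)$ solve $\dot y=2|y|\nabla\ph_t(y)$, so $\tilde N=N$. The set of times with
$\tilde f_t=f_t$ is closed. It is also open, because $\Conv$ is open in $\Imm$ and
$f\mapsto N$ is injective on $\Conv$.
\end{demo}

\begin{prop}\label{diam}
If $K_0,K_1\in B$ have densities $\rho_0,\rho_1$, then
$$d(K_0,K_1)\le\pi\Big(1-\int\min(\rho_0,\rho_1)\,dx\Big)^{1/2}<\pi .$$
\end{prop}

\begin{demo}{Proof}
Take the Gauss parametrizations of the ovaloids with densities
$\rho=\rho_0\cos^2t+\rho_1\sin^2t$, for $0\le t\le\pi/2$. We have
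$$\tfrac14\dot\rho^2=\rho\,(\rho_0\sin^2t+\rho_1\cos^2t)-\rho_0\rho_1 .$$
So $G=\int\dot\rho^2/\rho=4(1-\int\rho_0\rho_1/\rho)$, and
$\rho_0\rho_1/\rho\ge\min(\rho_0,\rho_1)$.
\end{demo}

By these two propositions every geodesic has $s<\pi^2/4$. In view of
\eqref{bounds}, its matrices $(\Om,\La_0)$ lie in the fixed compact set
$$\mathcal K=\big\{(\Om,\La_0):\ \|\Om\|\le\pi/2,\ \La_0\ge0,\
\tr\La_0\le\pi^2/4\big\}$$
of pairs of a bivector and a paravector. On $\mathcal K$ we have
$\La_0\le\pi^2/2$, well inside the range of Proposition \ref{lorentz}. Hence
$D(1)$, $D(1)^{-1}$ and $Q(1)$ are continuous and bounded on $\mathcal K$.

\subsection{Proof of Theorem \ref{main}}
Uniqueness and part (2) follow from Propositions \ref{calib} and \ref{diam} once a
geodesic is found. We look for $\ph\in\mathcal U$ whose geodesic \eqref{formula}
ends at a prescribed density $\rho$. This is the equation
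$$F(\ph,\rho):=(\rho\circ\nu_1)\on{Jac}\nu_1-|N_1|=0 .$$
Put $\rho^\tau=(1-\tau)\rho_0+\tau\rho_1$, and let $I$ be the set of $\tau\in[0,1]$
for which $F(\ph,\rho^\tau)=0$ has a solution in $\mathcal U$. It contains $0$,
with $\ph=0$. We show that $I$ is closed and open.

\smallskip
{\it The set $I$ is closed.} Let $\ph$ be a solution for $\tau\in I$, and write
$\al=\al_1$. Let $\bar\rho$ be the density of $(D(1)^{-1})_*(\rho^\tau dx)$. Since
$(\Om,\La_0)\in\mathcal K$, the function $\log\bar\rho$ is bounded in every $C^k$,
uniformly in $\tau$. By \eqref{formula}, $\bar\rho\,dx$ is the image of
$|\nabla\al|^2\mu_0$ under $T_\al$. That is,
\begin{equation}\label{MA}
(\bar\rho\circ T_\al)\,\det(W_\al/\eta)=|\nabla\al|^2\rho_0 .
\end{equation}
Proposition \ref{apriori} bounds $\al$ in every $C^k$, and bounds $\al$ and $W_\al$
from below by a positive constant. So the solutions $\ph=\al-Q(1)[\,\cdot\,]$ form a
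relatively compact subset of $C^\infty(\Sp)$, and their limits lie in $\mathcal U$.

\smallskip
{\it The set $I$ is open.} Fix $k\ge2$ and $0<\kappa<1$. The definition of $N_1$,
and the proof that it satisfies \eqref{closed} and that $\nu_1$ is a
diffeomorphism, remain valid for normalized $\ph\in C^{k,\kappa}$ near a solution.
There $F$ is a smooth map into $C^{k-2,\kappa}$. By \eqref{closed} and a change of
variables,
\begin{equation}\label{compat}
\int F(\ph,\rho)\,(\ell\circ\nu_1)\,dx=0\qquad\text{for all }\ell\in\mathcal A .
\end{equation}
Hence the zeros of $(\ph,\ell)\mapsto F(\ph,\rho)+\ell\circ\nu_1$ all have
$\ell=0$. It suffices to show that the derivative of this map at a solution,
\begin{equation}\label{deriv}
(\psi,\ell)\longmapsto F'\psi+\ell\circ\nu_1 ,
\end{equation}
is invertible.

If $\Om$ and $\La_0$ are held fixed, $F$ has the form
$b_1(x,\nabla\ph)\det W_{\al_1}-b_2(x,\nabla\ph)$ with smooth $b_1>0$ and $b_2$. So
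$F'$ is a scalar elliptic operator of order two, plus an operator of finite rank
with smooth values, and it has index zero on $C^{k,\kappa}(\Sp)$. The normalized
functions have codimension $\dim\mathcal A$, so \eqref{deriv} has index zero too.

Let $(\psi,\ell)$ be in its kernel. Differentiating \eqref{compat} at the solution
shows that $F'\psi$ is orthogonal to $\ell\circ\nu_1$. So $\ell=0$ and $F'\psi=0$,
and $\psi$ is smooth. Let $f$ and $f^\ep$ be the geodesics with initial potentials
$\ph$ and $\ph+\ep\psi$. The potentials $\ph^\ep_t(y)$ are smooth in $(\ep,t,y)$.
The total variation of $\mu_1^\ep-\mu_1$ is
$\int|F(\ph+\ep\psi,\rho)|\,dx=O(\ep^2)$. We apply \eqref{identity} to the pairs
$(f,f^\ep)$ and $(f^\ep,f)$ and add. Using \eqref{normal}, we get
$$\int_0^1\!\!\int|\nabla\ph_t^\ep-\nabla\ph_t|^2\,d(\mu_t+\mu_t^\ep)\,dt
=\int(\ph_1^\ep-\ph_1)\,d(\mu_1^\ep-\mu_1)=O(\ep^3).$$
Therefore $\partial_\ep\nabla\ph^\ep_t$ vanishes at $\ep=0$ for all $t$. At $t=0$
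this says $\nabla\psi=0$, so $\psi=0$ by homogeneity.

The implicit function theorem now gives solutions for nearby $\tau$. They are
smooth by elliptic regularity for \eqref{MA}. Hence $I=[0,1]$, which proves
existence. Identifying the normalized functions with $C^{k,\kappa}/\mathcal A$, we
may also let $\rho_0$ and $\rho$ vary in smooth families. Since $k$ is arbitrary
and the solution is unique, it depends smoothly on both. \qed

\subsection{Dividing out by rotations}
On $B/SO(n)$ the distance is the minimum of $d(K_0,RK_1)$ over $R\in SO(n)$. The
geodesics take the form of the Neretin geodesics of \cite{YMSM}, with two angles in
every dimension.

\begin{cor}\label{rot}
Any two points of $B/SO(n)$ are joined by a minimizing path of smooth ovaloids.
There is a constant paravector $\Psi$, with eigenvalues
$0\le\psi_-\le\psi_+<\pi$, such that the lift of this path is
$$Z_t=\frac{\sin((1-t)\Psi)}{\sin\Psi}\,Z_0+\frac{\sin(t\Psi)}{\sin\Psi}\,Z_1 .$$
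Moreover $\int Z_1Z_0^T\,dx=\cos\Psi$, and the squared distance is
$2(\psi_+^2+\psi_-^2)$.
\end{cor}

\begin{demo}{Proof}
By compactness of $SO(n)$ we can rotate $K_1$ into an optimal position. Let $f$ be
the geodesic from $K_0$ to $K_1$. For a skew $n\times n$ matrix $A$, the energy of
$e^{\ep tA}f_t$ is minimal at $\ep=0$, so $\int_0^1\!\int\scp{p}{AN}\,dx\,dt=0$. The
integrals $\int(p_iN_j-p_jN_i)\,dx$ are the coefficients of $\Om$ and are constant
in time. Hence $\Om=0$ and $\La$ is constant. Put $\Psi=\sqrt{\La_0}$ and solve
\eqref{linear}.
\end{demo}

Proposition \ref{calib} also shows that the computation of a mean shape has no
spurious solutions.

\begin{cor}
Let $K,K_1,\dots,K_j\in B$. If the initial potentials of the geodesics from $K$ to
the $K_i$ add up to zero, then $K$ is the unique minimizer of
$\sum_id(\,\cdot\,,K_i)^2$ on $B$.
\end{cor}

\begin{demo}{Proof}
Let $\ph^i$ be these potentials. Applying \eqref{identity} with $\tilde f$ the
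geodesic from $\tilde K$ to $K_i$ gives
$d(\tilde K,K_i)^2\ge d(K,K_i)^2-4\int\ph^i\,d\tilde\mu_0$. If equality holds, the
last part of the proof of Proposition \ref{calib}, run backwards from $t=1$, gives
$\tilde K=K$. Now sum over $i$.
\end{demo}

\section{Geodesic distance}

\subsection{An exact formula}
For finite positive measures on $\Sp$ put
$$\mathcal F(\mu,\mu')=\tfrac12\inf\Big\{\int\al\,d\mu+\int\be\,d\mu'\ :\
\al(x)\be(y)\ge\tfrac12(1+\scp xy)\ \text{ on }\Sp\times\Sp\Big\},$$
where $\al$ and $\be$ are positive and continuous. By \cite{LMS},
$\mu(\Sp)+\mu'(\Sp)-2\mathcal F(\mu,\mu')$ is the squared Hellinger--Kantorovich
distance on the sphere of radius $\frac12$, and this distance metrizes weak
convergence. Computing $\mathcal F$ is a convex problem, in which neither time nor
the closedness constraint appears. The next theorem reduces $d$ to $\mathcal F$ and a
maximization in finitely many variables.

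\begin{thm}\label{distance}
With $D$, $Q$ and $Q^*$ evaluated at $t=1$,
\begin{equation}\label{dist}
\tfrac14\,d(K_0,K_1)^2=\max_{(\Om,\La_0)\in\mathcal K}
\Big(\tr(\La_0+Q+Q^*)-2\,\mathcal F\big(\mu_0,(D^{-1})_*\mu_1\big)\Big).
\end{equation}
The maximum is attained at the matrices \eqref{data} of the geodesic.
\end{thm}

\begin{demo}{Proof}
Let $Z$ be the lift of the geodesic from $K_0$ to $K_1$, and let $(\Om,\La_0)$ be
{\it any} point of $\mathcal K$. Since $\int ZZ^Tdx=1$,
$$\tfrac14d^2-\tr\La_0=\int\!\!\int_0^1\tr\big(\dot Z\dot Z^T-\La ZZ^T\big)\,dt\,dx .$$
As $\La<\pi^2$, the inner integral is minimized, for given end values, by the
solution $Y$ of $\ddot Y=-\La Y$. This solution has $\dot Y_0=D^{-1}Z_1-QZ_0$ and
$\dot Y_1=Q^*Z_1-D^{-T}Z_0$, and the minimum is $\tr(\dot Y_1Z_1^T-\dot Y_0Z_0^T)$.
Writing $\bar Z=D^{-1}Z_1$, we obtain
\begin{equation}\label{lower}
\tfrac14d^2\ge\tr(\La_0+Q+Q^*)-2\int\tr(\bar ZZ_0^T)\,dx .
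\end{equation}
The function $\bar Z$ lies over $\bar N=D^{-1}\cdot N_1$. Put $y=\bar N/|\bar N|$.
The columns of $Z_0$ and of $\bar Z$ lie in the ranges of the orthogonal
projections $\Pi_x=\frac12(1+\hat x)$ and $\Pi_y$ respectively, and
$\Pi_x\Pi_y\Pi_x=\frac12(1+\scp xy)\Pi_x$. So for every pair $(\al,\be)$ in the
definition of $\mathcal F$,
$$2\tr(\bar ZZ_0^T)\le2\Big(\tfrac12(1+\scp xy)\,|N_0|\,|\bar N|\Big)^{1/2}
\le\al(N_0)+\be(\bar N).$$
Integrating gives the inequality $\ge$ in \eqref{dist}.

Now take the matrices of the geodesic. Then $Y=Z$, so \eqref{lower} is an equality,
and by \eqref{factor} the integral in it equals $\int\al_1\,d\mu_0$. By
\eqref{formula} and Proposition \ref{mirror}(3),
$\int\al_1^*(\bar N)\,dx=\int\al_1\,d\mu_0$. The pair $(\al_1,\al_1^*)$ thus shows
that $\mathcal F\le\int\al_1\,d\mu_0$, which is the reverse inequality.
\end{demo}

\subsection{Comparison with great circles}
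The choice $\La_0=\theta^2$ in \eqref{dist} gives the value
$$\theta^2+\frac{2\theta}{\sin\theta}\big(\cos\theta-\mathcal F(\mu_0,\mu_1)\big).$$
Hence $d\ge2\arccos\mathcal F(\mu_0,\mu_1)$. This is the counterpart of the lower
bound computed in \cite{YMSM} by dropping the closedness constraint. It is an
equality whenever the geodesic has $\sigma=0$. That is the case if $K_0$ and $K_1$
are centrally symmetric: then $\ph$ is even by uniqueness, and $\La_0$ is a scalar
by \eqref{data}.

\subsection{Bigger spaces}
Let $\mathcal P$ be the set of all probability measures on $\Sp$ with barycenter
$0$, with the weak topology. It is compact. By Minkowski's theorem \cite{Sch}, its
elements which are not carried by a great subsphere correspond to the convex bodies
of surface area $1$ with nonempty interior, modulo translations.

\begin{thm}
The metric completion of $(B,d)$ is $\mathcal P$, and \eqref{dist} holds on it. Any
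two points of $\mathcal P$ are joined by a shortest path. If they are polytopes with
$k_0$ and $k_1$ facets, the path can be chosen to consist of measures with at most
$k_0k_1$ points in their support.
\end{thm}

\begin{demo}{Proof}
For smooth $u$ we have $|\frac d{dt}\int u(N)\,dx|\le\max|\nabla u|\,\sqrt G$ along
any path. So Cauchy sequences converge weakly, and equivalent ones have the same
limit.

Conversely, let $\mu^t=\rho^tdx$ be the heat flow of $\mu\in B$, which preserves the
barycenter condition. It is the area measure of the path $N_t=\rho^0\chi_t$, where
$\chi_t$ is the flow on $\Sp$ of $-\on{grad}\log\rho^t$. The inequality of Li and Yau
\cite{LY}, $|d\log\rho^t|^2-\partial_t\log\rho^t\le(n-1)/2t$, gives
$G\le(n-1)/2t$ after integration against $\mu^t$. Hence
$$d(\mu,\mu^\ep)\le\sqrt{2(n-1)\ep}\qquad\text{for all }\mu\in B .$$
If $\mu_j$ converges weakly, the densities of $\mu_j^\ep$ converge uniformly, so
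$\mu_j^\ep$ converges for $d$ by Proposition \ref{diam}. Thus weakly convergent
sequences are Cauchy. The heat flow also shows that $B$ is dense in $\mathcal P$. So
the completion is $\mathcal P$. The displayed bound passes to the completion, and
the same argument shows that $d$ induces the weak topology there. Both sides of
\eqref{dist} are weakly continuous, and shortest paths are obtained as limits of
geodesics of $B$ by the Arzel\`a--Ascoli theorem.

For the last assertion we need bounds on $\al=\al_1$ valid for all geodesics. Put
$\bar\mu=(D^{-1})_*\mu_1$. We know that
$\int\al^*d\bar\mu=\int\al\,d\mu_0=\tr Q$. If $\al$ is largest at $x_+$ and smallest
at $x_-$, then $T_\al(x_+)=x_+$, and Proposition \ref{mirror}(3) gives
$$\al(x)\ge\tfrac12\al(x_+)(1+\scp{x}{x_+}),\qquad
\al^*(y)\ge\frac{1+\scp{x_-}{y}}{2\al(x_-)} .$$
We integrate these against $\mu_0$ and $\bar\mu$, using
$\int(1+\hat y)\,d\bar\mu=D^{-1}D^{-T}$. This bounds $\al$ above and below by
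positive constants depending only on $\mathcal K$. Also $|\nabla\al|\le\max\al$, as
shown in the Appendix.

Now approximate the two polytopes by ovaloids. Along a subsequence, $(\Om,\La_0)$
converges, $\al$ converges uniformly, and the image of $\mu_0$ under
$x\mapsto(x,\nabla\al(x))$ converges weakly to a measure on pairs $(x,a)$. On its
support $x$ takes at most $k_0$ values, and $y=2\scp ax a/|a|^2-x$ takes at most
$k_1$ values. Since $a=\al(x)(x+y)/(1+\scp xy)$, the support has at most $k_0k_1$
points. By \eqref{formula}, $N_t/\rho_0$ is a continuous function of
$(x,a,\Om,\La_0)$, so the support of the limit of $\mu_t$ has at most $k_0k_1$
points as well.
\end{demo}

\subsection{Shapes which are not convex}
The Lorentz symmetry lets us carry the geodesics of $B/SO(n)$ over to two shape
spaces without any convexity condition. The resulting metrics are nonlocal and
differ from \eqref{metric}.

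For $L\in SO^+(n,1)$ write $L(1,x)=j(x)(1,\lambda(x))$. Then $\lambda$ is a M\"obius
transformation of $\Sp$ with conformal factor $1/j$. Let $L$ send a measure $\mu$ to
the image of $j\mu$ under $\lambda$. This transforms $\int(1,x)\,d\mu$ linearly, and
transforms densities by $\rho'\circ\lambda=j^n\rho$. In other words $\lambda$ carries
the conformal metric $\rho^{2/n}g_{\Sp}$ to $(\rho')^{2/n}g_{\Sp}$. For positive
$\rho$ the vector $\int(1,x)\rho\,dx$ is timelike. A scaling and an element $L$,
unique up to a rotation, move it to $(1,0)$. Therefore
$$B/SO(n)\;\cong\;\{\text{smooth conformal metrics on }\Sp\}\big/
(\text{M\"obius transformations, scalings}).$$
For $n=3$ the uniformization theorem identifies the right side with the space of
oriented Riemannian two-spheres modulo scaling. For $n=2$, conformal welding
\cite{SM} identifies the smooth simple closed plane curves, modulo orientation
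preserving similitudes, with the circle diffeomorphisms $w$ modulo rotations on the
left and M\"obius maps on the right. These correspond to the metrics $(dw)^2$, and
so again to the right side.

By Corollary \ref{rot}, in these two metrics any two smooth simple closed curves are
joined by a shortest path of smooth {\it simple} closed curves, and any two
Riemannian spheres by a shortest path of smooth Riemannian spheres. Both paths are
described by \eqref{formula} with $\Om=0$.

\section{Appendix: Estimates for the reflector equation}

The estimates below follow the method of \cite{Wang,GW}. We give them in full
because \eqref{MA} has the extra factor $|\nabla\al|^2$, which fixes the scale of
$\al$.

\begin{prop}\label{apriori}
Let $\log\rho_0$ and $\log\bar\rho$ range over a bounded subset of $C^\infty(\Sp)$.
There are constants $c$ and $c_k$ such that every smooth mirror solving \eqref{MA}
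satisfies
$$c^{-1}\le\al\le c,\qquad c^{-1}\le W_\al\le c,\qquad\|\al\|_{C^k}\le c_k .$$
\end{prop}

\begin{demo}{Proof}
Subscripts denote covariant derivatives on $\Sp$ in an orthonormal frame, and
$\Delta$ is the Laplacian of $\Sp$. The constant $c$ may change from line to line.
We have
$$\eta=\frac{\al^2+|d\al|^2}{2\al},\qquad W_{ij}=\al_{ij}+(\al-\eta)\delta_{ij}.$$

At a maximum of $\al$ we have $\eta=\al/2$ and $0<W\le\eta$, so \eqref{MA} gives
$\al^2\rho_0\le\bar\rho$. At a minimum we have $W\ge\eta$ and
$\al^2\rho_0\ge\bar\rho$. This bounds $\al$ on both sides.

At a maximum of $|\nabla\al|^2=\al^2+|d\al|^2$ we have
$\sum_j(W_{ij}+\eta\delta_{ij})\al_j=0$, hence $d\al=0$. So
$|\nabla\al|\le\max\al$ for every mirror.

We can now write \eqref{MA} as $\log\det W=\Theta(x,\al,d\al)$, where $\Theta$ and
its derivatives are bounded on the range of its arguments. Consider a point where
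$\Delta\al$ is largest. Put $\lambda^2=\sum\al_{ij}^2$ there, and suppose
$\lambda\ge1$. At this point $(\Delta\al)_i=0$ and $((\Delta\al)_{ij})\le0$.
Commuting derivatives on the sphere gives
$$\Delta(\al_i)=O(1),\qquad\Delta(\al_{ij})=(\Delta\al)_{ij}+O(\lambda).$$
It follows that $\Delta\Theta=O(\lambda^2)$ and
$\Delta\eta=\lambda^2/\al+O(\lambda)$, and so
$$\Delta W\le(-\lambda^2/\al+c\lambda)\on{Id}.$$
Let $W^{ij}$ be the inverse of $W_{ij}$. Since $\log\det$ is concave,
$\sum W^{ij}\Delta W_{ij}\ge\Delta\Theta$. Therefore
$$(\lambda^2/\al-c\lambda)\sum_iW^{ii}\le c\lambda^2 .$$
So either $\lambda$ is bounded or $\sum W^{ii}$ is. In the second case the
eigenvalues of $W$ are bounded below, and as their product is bounded they are
bounded above. In both cases $\max\Delta\al\le c$. Since $W>0$ and
$\det W\ge c^{-1}$, we conclude that $c^{-1}\le W\le c$ everywhere.

For $n=2$ the equation expresses $\al''$ in terms of lower derivatives, and the
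remaining bounds follow by differentiation. For $n\ge3$ it is concave in the second
derivatives and, by what we have shown, uniformly elliptic at $\al$. The theorem of
Evans and Krylov \cite[Theorem 17.14]{GT} bounds $\al$ in $C^{2,\kappa}$ for some
$\kappa>0$. The Schauder estimates for the differentiated equation then bound all
higher derivatives.
\end{demo}

\end{document}
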